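\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\p}{\widehat{p}}

\title{A short proof of the series expansion for holomorphic transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belomestny, Kampen and Schoenmakers proved that a transform associated with an
analytic vector of a generator is holomorphic in a strip around the positive
time axis if and only if it is represented, for all times $s$, by an explicit
series in powers of $1-e^{-\eta s}$. We obtain their theorem from one
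rearrangement of the binomial series and the identity theorem. We also derive
their coefficient estimate and their strip of holomorphy for affine generators
from Cauchy's existence theorem. For affine processes with a limiting
distribution this gives the expansion with a scaling factor $\eta$ that does not
depend on the initial state.
\end{abstract}

\noindent\emph{AMS subject classification:} 60J25.\\
\emph{Keywords:} holomorphic transforms, analytic vectors, binomial series,
affine processes.

\section{Introduction}
The law of a Markov process is often most accessible through its characteristic
function, and Fourier methods for option pricing take this function as their
input. For an affine process it is determined by generalized Riccati equations
(see Duffie, Filipovi\'c and Schachermayer \cite{DFS}), which seldom have closed
form solutions when the jumps depend on the state. Belomestny, Kampen and
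Schoenmakers \cite{BKS} therefore expanded this transform, and more general ones,
in powers of $1-e^{-\eta s}$, with coefficients computed algebraically from the
generator $A$. Their main result \cite[Theorem 3.3]{BKS} says that the expansion
is valid for all $s\ge0$ exactly when the transform extends holomorphically to a
uniform neighborhood of the time axis.\footnote{Statement numbers and comparisons
of proofs refer to the arXiv version of \cite{BKS}. We have not examined the
journal version, from which \cite{BS} quotes the result as Theorem 3.4.}
Kampen \cite{K} developed related expansions with another change of time, and
Bayer and Schoenmakers \cite{BS} applied the theorem to option pricing.

The proof in \cite{BKS} has three separate parts. First, the coefficients are
identified by differentiating repeatedly at zero and solving a triangular system,
which takes an induction and two combinatorial identities
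\cite[Lemma 8.1]{BKS}. (Quoting Stirling inversion would shorten this part, but
not the other two.) Second, uniform convergence is proved. Third, for the
converse, partial sums of the new series are inserted into the Cauchy problem,
and a passage to the limit is justified. We replace all three parts by a single
step. In the binomial series for
\[
e^{s\lambda}=(1-w)^{-\lambda/\eta},\qquad w=1-e^{-\eta s},
\]
every monomial $\lambda^rw^k$ has a non-negative coefficient, so $\lambda^r$ may
be replaced by $A^rf$ when $f$ is an analytic vector and $s$ is small. Thus the
expansion always holds near $s=0$, locally uniformly in the state and for every
$\eta$. What remains of the theorem is analytic continuation of a scalar
function.

The tools are classical. Analytic vectors are due to Nelson \cite{N}. Mapping a
time strip into a disc to obtain a globally convergent series goes back to
Poincar\'e and Sundman (e.g., see \cite{S}), and we use the same map as
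\cite{BKS}. The binomial identity above is the generating function of the
Stirling numbers of the first kind (see \cite[Chapter V]{C}, and \cite{W} for
the role of these numbers in resummation). It occurs in \cite{BKS} too, but only
as a majorant in the second part. For affine generators,
\cite[Remark 5.1]{BKS} notes that the Riccati equations give holomorphy near zero,
but the explicit bounds and the strip are obtained there from a recursion for all
spatial derivatives of $A^rf$. We show that the Riccati equations give these as
well, so that this recursion is not needed either.

Section~\ref{setup} fixes the setting, and Section~\ref{vectors} states the main
theorem. Affine generators are treated in Section~\ref{affine} and affine
processes in Section~\ref{processes}. The main theorem is proved in the Appendix,
which can be read directly after Section~\ref{vectors}.

\section{Basic setup}\label{setup}
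Let $\X\subset\R^n$ be open. We equip the space $\mathcal C$ of continuous complex
functions on $\X$ with the seminorms $\|g\|_K=\max_K|g|$, where $K\subset\X$ is
compact. Let $A$ be a closed linear operator in $\mathcal C$. The motivating
example comes from the It\^o-L\'evy generator
\begin{equation}\label{gen}
\begin{split}
Ag(x)={}&\frac12\sum_{i,j}a_{ij}(x)\,\partial_i\partial_jg(x)
+b(x)^\top\nabla g(x)\\
&+\int\bigl[g(x+\xi)-g(x)-\xi^\top\nabla g(x)\bigr]\nu(x,d\xi).
\end{split}
\end{equation}
Given a family $\mathfrak F=\{f_u:u\in I\}\subset\mathcal C$, the transform $\p$
is the solution of
\begin{equation}\label{cauchy}
\partial_s\p(s,x,u)=A\p(s,x,u),\qquad \p(0,x,u)=f_u(x),\qquad s\ge0,\quad x\in\X.
\end{equation}
As in \cite{BKS}, existence and uniqueness are standing assumptions. Uniqueness
has the meaning in which it is used there: a solution on an interval $[0,T)$
agrees with $\p$ on that interval.

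\section{Analytic vectors and the series expansion}\label{vectors}
The following definition and proposition are from \cite{BKS}. We include the
proof of the latter.

\begin{defi}\label{av}
The family $\mathfrak F$ is a set of analytic vectors for $A$ if, for each
$u\in I$, all $A^rf_u$ exist and there is a number $R_u>0$ such that
$\sum_r s^r|A^rf_u|/r!$ converges uniformly on compact subsets of $\X$ whenever
$0\le s<R_u$.
\end{defi}

\begin{prop}\label{local}
For a set of analytic vectors, $0\le s<R_u$ and compact $K\subset\X$,
\begin{equation}\label{taylor}
\sum_{r\ge0}\frac{s^r}{r!}\|A^rf_u\|_K<\infty,\qquad
\p(s,\cdot,u)=\sum_{r\ge0}\frac{s^r}{r!}A^rf_u.
\end{equation}
\end{prop}

\begin{proof}
For $s<t<R_u$ the sequence $t^r\|A^rf_u\|_K/r!$ is bounded, which gives the first
claim. Hence the second series and its termwise derivative converge in
$\mathcal C$. The closed operator $A$ maps partial sums of the former to partial
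sums of the latter. So the sum solves \eqref{cauchy} on $[0,R_u)$ and equals $\p$.
\end{proof}

For $\eta>0$ and $R>0$ put
\begin{equation}\label{q}
q_k^{(\eta)}(x,u):=\frac1{k!}\prod_{j=0}^{k-1}(\eta^{-1}A+j)\,f_u(x),\qquad
G_R:=\{z\in\mathbb C:\operatorname{dist}(z,[0,\infty))<R\}.
\end{equation}
Thus $q_0^{(\eta)}=f_u$, and $G_R$ is the union of the disc $|z|<R$ and the
half-strip $\operatorname{Re}z>0$, $|\operatorname{Im}z|<R$.

\begin{thm}[{\cite[Theorem 3.3]{BKS}}]\label{main}
Fix a member $f_u$ of a set of analytic vectors, with $R_u$ as in
Definition~\ref{av}. Each of the following statements implies the other two.
\begin{enumerate}
\item[(i)] For some $R>0$ and all $x\in\X$, the function $s\mapsto\p(s,x,u)$
extends holomorphically to $G_R$.

\item[(ii)] For some $\eta>0$,
\begin{equation}\label{series}
\p(s,x,u)=\sum_{k\ge0}q_k^{(\eta)}(x,u)\,(1-e^{-\eta s})^k,
\qquad 0\le s<\infty,\quad x\in\X,
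\end{equation}
and the convergence is uniform in $(x,s)$ on compact subsets of
$\X\times[0,R_u)$.

\item[(iii)] For all $x\in\X$, the function $s\mapsto\p(s,x,u)$ extends
holomorphically to a neighborhood of $[0,\infty)$. Moreover, there are $\eta>0$
and $0<\varepsilon<1$ such that
\begin{equation}\label{root}
\limsup_{k\to\infty}|q_k^{(\eta)}(x,u)|^{1/k}\le1,\qquad x\in\X,
\end{equation}
and $\sum_kq_k^{(\eta)}(x,u)w^k$ converges uniformly on compact subsets of
$\X\times\{w\in\mathbb C:|w|<1-\varepsilon\}$.
\end{enumerate}
\end{thm}

The proof is given in the Appendix.

\begin{rem}\label{constants}
The proof shows that (i) gives (ii) and (iii) for every $\eta\ge\pi/(2R)$, which
includes the value used in \cite{BS}. Conversely, either of these gives (i) with
$R=(\ln2)/\eta$. In \cite{BKS} the radii in (i) and in Definition~\ref{av} have the
same name. They can be made equal, since either may be decreased.
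\end{rem}

\begin{rem}\label{only}
Closedness of $A$ and uniqueness for \eqref{cauchy} enter only through
Proposition~\ref{local}. The theorem holds for any function $\p$ that
satisfies \eqref{taylor}.
\end{rem}

\section{Affine generators and log-affine representations}\label{affine}
From now on $f_u(x)=e^{\ii u^\top x}$ with $u\in\R^n$, and $\|\cdot\|$ is the
maximum norm. Consider a non-zero operator
\begin{equation}\label{aff}
A=\sum_{|\alpha|>0}\mathfrak a_\alpha(x)\,\partial_x^\alpha,\qquad
\mathfrak a_\alpha(x)=c_\alpha+x^\top d_\alpha,
\end{equation}
which satisfies the moment condition of \cite{BKS},
\begin{equation}\label{mom}
\sum_{|\alpha|>0}|\mathfrak a_\alpha(x)\,u^\alpha|<\infty,
\qquad x\in\X,\quad u\in\R^n.
\end{equation}
It need not generate a process. We apply it only to polynomials times
exponentials. If \eqref{aff} arises from \eqref{gen} by Taylor expansion of the
integrand, the two formulas agree on such functions, because the pure even powers
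in \eqref{mom} force all exponential moments of the large jumps to be finite.

Since $\X$ is open, taking differences in $x$ in \eqref{mom} shows that
$F(y):=\sum c_\alpha y^\alpha$ and $H(y):=\sum d_\alpha y^\alpha$ converge
absolutely on $\mathbb C^n$. In particular the following quantity from \cite{BKS}
is finite for $M\ge0$:
\[
\theta(M):=\sum_{k\ge1}2^k(1+M)^k\mathcal D_k,\qquad
\mathcal D_k:=\sup_{x\in\X}\ \max_{|\alpha|=k,\,|\beta|\le1}
\frac{|\partial_x^\beta\mathfrak a_\alpha(x)|}{1+\|x\|}.
\]
There are $\binom{k+n-1}{k}\le2^{k+n-1}$ multi-indices of order $k$. Hence, for
$x\in\X$ and $\|y\|\le1+M$,
\begin{equation}\label{B}
\max\bigl\{|F(y)+x^\top H(y)|,\ \|H(y)\|\bigr\}
\le B(x,M):=2^{n-1}(1+\|x\|)\,\theta(M).
\end{equation}

Fix $u$. The Riccati system
\begin{equation}\label{ric}
C'=F(D),\qquad D'=H(D),\qquad C(0)=0,\quad D(0)=\ii u,
\end{equation}
yields the solution $\p(z,x,u)=\exp(C(z)+x^\top D(z))$ of the Cauchy problem,
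which is the one meant below. Indeed,
\[
\partial_z\p=\sum_\alpha\mathfrak a_\alpha(x)D(z)^\alpha\,\p
=\sum_\alpha\mathfrak a_\alpha(x)\,\partial_x^\alpha\p .
\]
Where $C$ and $D$ are holomorphic, this series converges locally uniformly in $z$
and can be differentiated termwise. So $\partial_z^{r+1}\p=A\partial_z^r\p$, and
therefore
\begin{equation}\label{powers}
\partial_z^r\p(z,x,u)=A^r\p(z,x,u),\qquad r\ge0,\quad x\in\R^n.
\end{equation}

We use Cauchy's existence theorem in the following form (e.g., see
\cite[Chapter 1, \S8]{CL}). \emph{If $H$ is entire and $\|H\|\le B$ on the
polydisc $\|y-y_0\|\le1$, then $D'=H(D)$, $D(t)=y_0$ has a holomorphic solution on
$|z-t|<1/B$ with values in that polydisc.} It is the limit of the Picard iterates,
which stay in the polydisc. The function $C$ is then obtained by integration.

\begin{thm}[{\cite[Theorem 4.1]{BKS}}]\label{estimate}
Under \eqref{mom}, for all $x\in\X$, $u\in\R^n$ and $r\ge0$,
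\[
|A^rf_u(x)|\le(r+1)!\,2^{nr}(1+\|x\|)^r\,\theta(\|u\|)^r.
\]
\end{thm}

\begin{proof}
Let $B=B(x,\|u\|)$. By \eqref{B} and the existence theorem, $C+x^\top D$ is
holomorphic on $|z|<1/B$ and its derivative is bounded by $B$ there. Its value at
zero is imaginary, so $|\p|\le e^{1/2}<2$ on $|z|=1/(2B)$. By \eqref{powers} and
Cauchy's inequality, $|A^rf_u(x)|\le2\,r!\,(2B)^r$. This gives the claim for
$r\ge1$, and $r=0$ is trivial.
\end{proof}

The next theorem contains \cite[Theorem 5.4]{BKS}, where $\X$ is required to be
bounded. The expansion around time $t$ stated there is, by \eqref{powers}, the
Taylor series of $\p$ at $t$.

\begin{thm}\label{strip}
Assume \eqref{mom}, and suppose that the solution of \eqref{ric} exists on
$[0,\infty)$ with $\|D(s)\|\le M$. Choose any $x_0\in\X$ and put $R=1/B(x_0,M)$.
Then $C$ and $D$ extend holomorphically to $G_R$. For every $\eta\ge\pi/(2R)$,
$x\in\R^n$ and $s\ge0$,
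\begin{equation}\label{both}
\p(s,x,u)=\sum_{k\ge0}q_k^{(\eta)}(x,u)(1-e^{-\eta s})^k
=\exp\Bigl[\,\sum_{k\ge0}\rho_k(x,u)(1-e^{-\eta s})^k\Bigr].
\end{equation}
Here the $\rho_k$ are the Taylor coefficients of the logarithm of
$\sum_kq_k^{(\eta)}w^k$ with $\rho_0=\ii u^\top x$, and they are affine in $x$.
\end{thm}

\begin{proof}
By \eqref{B} at $x_0$, the existence theorem gives a holomorphic solution through
$(C(t),D(t))$ on $|z-t|<R$ for every $t\ge0$. By uniqueness for \eqref{ric}, it
agrees with $(C,D)$ at non-negative real times. If two of these discs meet, their
intersection is convex and contains an interval of such times. Hence the local
solutions fit together on $G_R$.

Now $\p$ is jointly continuous on $G_R\times\R^n$ and holomorphic in $z$. So
\eqref{powers} and Cauchy's inequality give \eqref{taylor} on $\R^n$ with $R_u=R$.
The first equality in \eqref{both} follows from Theorem~\ref{main} and
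Remarks~\ref{constants} and~\ref{only}. For the second, substitute
$z=-\eta^{-1}\operatorname{Ln}(1-w)$ in $C(z)+x^\top D(z)$. By \eqref{into} below,
the result is holomorphic on $|w|<1$. It is a logarithm of
$\sum_kq_k^{(\eta)}w^k$, and its Taylor coefficients are affine in $x$.
\end{proof}

\section{Application to affine processes}\label{processes}
Let $X$ be a regular affine process on $S=\R^l\times\R_+^{n-l}$ with generator
\eqref{gen}. This means that $a$, $b$ and $\nu$ are affine in $x$ and admissible in
the sense of \cite[Definition 2.6]{DFS}. Let $\X$ be the interior of $S$, and assume
\eqref{mom}. Like \cite{BKS}, we use two facts from
\cite[Theorems 2.7 and 2.15]{DFS}. First, \eqref{ric} has a solution for all
$s\ge0$, and
\[
\E\bigl[e^{\ii u^\top X_s^{0,x}}\bigr]
=\exp\bigl(C(s,u)+x^\top D(s,u)\bigr)=\p(s,x,u),\qquad x\in S.
\]
Second, the law of $X_s^{0,x}$ is infinitely divisible. We also use the standard
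fact that $\sqrt{|\psi|}$ is subadditive whenever $e^\psi$ is an infinitely
divisible characteristic function, with $\psi$ continuous and $\psi(0)=0$
(see \cite[\S7]{BF}).

\begin{thm}[{cf.\ \cite[Theorem 7.2]{BKS}}]\label{process}
Suppose that $X$ has a limiting distribution, that is, for each $x\in S$ the law of
$X_s^{0,x}$ converges weakly to a probability measure as $s\to\infty$. Then there is
a constant $L>0$ such that both expansions in \eqref{both} hold for all $x\in S$,
$u\in\R^n$ and $s\ge0$, provided that
\[
\eta\ge2^{n-1}\pi\,\theta\bigl(L(1+\|u\|_2^2)\bigr).
\]
\end{thm}

\begin{proof}
Let $x$ be the origin or one of the unit vectors $e_1,\dots,e_n$. The law of
$X_s^{0,x}$ is a weakly continuous function of $s$ on the compact interval
$[0,\infty]$, so these laws form a tight family. Hence there is $\delta>0$ such that
$|\p(s,x,u)-1|\le1/2$ for these $x$, all $s\ge0$ and $\|u\|_2\le\delta$.

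By \eqref{ric}, the function $\psi(u)=C(s,u)+x^\top D(s,u)$ is continuous and
vanishes at zero. On $\|u\|_2\le\delta$ it is therefore the principal logarithm of
$\p$, and $|\psi|\le\ln2<1$ there. For general $u$, subadditivity with
$m=1+\lfloor\|u\|_2/\delta\rfloor$ gives
\[
|\psi(u)|\le m^2|\psi(u/m)|\le(1+\delta^{-2})(1+\|u\|_2^2).
\]
Taking the difference between $x=e_j$ and $x=0$, we obtain
$\|D(s,u)\|\le L(1+\|u\|_2^2)$ with $L=2(1+\delta^{-2})$. Theorem~\ref{strip} with
$x_0=(1,\dots,1)$ completes the proof.
\end{proof}

\begin{rem}
In \cite[Theorem 7.2]{BKS} the factor in front of $\theta$ may depend on $x$. Here
it depends only on the dimension, because the equation for $D$ does not involve $x$.
\end{rem}

\section{Appendix}
\subsection*{Proof of Theorem~\ref{main}}
We omit $u$ and $\eta$ from $f_u$, $\p$ and $q_k^{(\eta)}$.

\medskip\noindent\emph{The expansion near zero.}
Let $\eta>0$ be arbitrary, $0\le s<R_u$ and $w=1-e^{-\eta s}$. Write
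\[
\frac1{k!}\prod_{j=0}^{k-1}(\lambda/\eta+j)=\sum_r\gamma_{k,r}\lambda^r,
\qquad\text{so that}\qquad
\gamma_{k,r}\ge0,\quad q_k=\sum_r\gamma_{k,r}A^rf.
\]
For $\lambda\ge0$ the binomial series reads
$e^{s\lambda}=(1-w)^{-\lambda/\eta}=\sum_{k,r}\gamma_{k,r}w^k\lambda^r$.
Its terms are non-negative, so we may collect powers of $\lambda$ and find
$\sum_k\gamma_{k,r}w^k=s^r/r!$. By \eqref{taylor}, the double series
$\sum_{k,r}\gamma_{k,r}w^kA^rf$ thus converges absolutely in every seminorm
$\|\cdot\|_K$. Summing it in the two orders gives
\begin{equation}\label{key}
\sum_k\|q_k\|_K\,w^k<\infty,\qquad
\sum_kq_kw^k=\sum_r\frac{s^r}{r!}A^rf=\p(s,\cdot),\qquad 0\le s<R_u.
\end{equation}
By the Weierstrass test, the uniform convergence required in (ii) and in (iii)
therefore holds for every $\eta$, with $\varepsilon=e^{-\eta R_u}$. For the remaining
assertions we may fix $x\in\X$. Put $Q(w)=\sum_kq_k(x)w^k$.

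\medskip\noindent$(i)\Longrightarrow(ii)$:
Let $\eta\ge\pi/(2R)$. With the principal logarithm,
\begin{equation}\label{into}
\Phi(w):=-\eta^{-1}\operatorname{Ln}(1-w)\in G_R\qquad\text{for }|w|<1.
\end{equation}
Indeed, $1-w=\varrho e^{\ii\varphi}$ with $|\varphi|<\pi/2$ and
$0<\varrho<2\cos\varphi$. If $\varrho\le1$, then
$\eta\Phi(w)=-\ln\varrho-\ii\varphi$ has distance $|\varphi|<\pi/2$ from
$[0,\infty)$. If $\varrho>1$, then $|\varphi|<\pi/3$ and
$|\eta\Phi(w)|^2<(\ln2)^2+\pi^2/9<\pi^2/4$.

Thus $\p(\Phi(w),x)$ is holomorphic in the unit disc. By \eqref{key} it equals $Q(w)$
for small $w\ge0$. So $Q$ is its Taylor series and represents it in the whole disc.
Setting $w=1-e^{-\eta s}$ gives \eqref{series}.

\medskip\noindent$(ii)\Longrightarrow(iii)$:
The series $Q$ converges on $[0,1)$, so its radius of convergence is at least one.
This is \eqref{root}, and $Q(1-e^{-\eta z})$ is the required extension of $\p$.

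\medskip\noindent$(iii)\Longrightarrow(i)$:
Let $R=(\ln2)/\eta$. Every $z\in G_R$ has the form $t+\zeta$ with $t\ge0$ and
$|\zeta|<R$, whence
\[
|1-e^{-\eta z}|\le(1-e^{-\eta t})+e^{-\eta t}\bigl(e^{\eta|\zeta|}-1\bigr)<1.
\]
By \eqref{root}, $Q(1-e^{-\eta z})$ is therefore holomorphic in $G_R$. It agrees with
$\p(\cdot,x)$ on $[0,R_u)$ by \eqref{key}. Both functions are analytic at every point
of $[0,\infty)$, so they agree on all of $[0,\infty)$. \qed

\end{document}
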